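\documentclass{siamltex}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\bx}{{\bf x}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bU}{\boldsymbol{\mathcal U}}
\newcommand{\bpsi}{\boldsymbol\Psi}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}

\title{Planar resistor networks of arbitrary accuracy for the Dirichlet to Neumann map of high contrast media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a two dimensional composite with $N$ perfectly conducting or insulating inclusions, probed by $n$ electrodes. We show that its energy, and hence its Dirichlet to Neumann matrix, is reproduced with relative error $\ep$ by a planar network of $O((n+N)\log^4(1/\ep))$ positive resistors. The constant is absolute, and nothing is assumed about the shapes, sizes or distances of the inclusions. At least one logarithmic factor is necessary. When the background conductivity is only measurable and uniformly elliptic, $(n+N)\ep^{-o(1)}$ resistors suffice.
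\end{abstract}

\section{Introduction}
\label{sect:intro}
Boundary measurements of a conducting body $\cD$ are summarized by the Dirichlet to Neumann (DtN) map of
\begin{equation}
\nabla\cdot[\sigma(\bx)\nabla u(\bx)]=0,\qquad \bx\in\cD,
\end{equation}
which gives the boundary current in terms of the boundary voltage. This map is the data of impedance tomography, and it is what neighboring subdomains exchange in domain decomposition. A plane composite with inclusions of zero or infinite conductivity is commonly modeled by a planar resistor network. We ask how accurate such a model can be, for a given number of resistors.

Network models go back to Keller's analysis of the gap between two nearly touching conductors \cite{Keller}. Kozlov \cite{Kozlov} and Borcea and Papanicolaou \cite{BP} treated smooth high contrast conductivities. Berlyand, Kolpakov and Novikov \cite{BK,BN} treated irregular dense packings of disks, with a node for each disk and a resistor for each gap. Borcea, Gorb and Wang \cite{BGW} found the leading order of the DtN map of such packings at all boundary frequencies. It is the sum of a network term, the map of the background, and a resonance term. In all these results the accuracy is dictated by the medium. The error tends to zero in a limit such as that of vanishing gaps, and cannot be reduced for a given composite.

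Several methods reach a prescribed relative error $\ep$. The response at $n$ boundary electrodes can be matched by a planar network with $n(n-1)/2$ resistors \cite{CGV,CIM,IM}, but this network is dense and has no nodes for the inclusions. The theorem of Li and Schild \cite{LS}, applied to a fine planar discretization of any medium with $t$ terminals, gives a planar network with $O(\ep^{-2}t\log t)$ resistors. Hierarchical matrices \cite{BH} converge exponentially, but they are not networks. Optimal grids \cite{IDK,BDGM} are networks and converge exponentially, but this has been established only for layered media, by separation of variables. Moreover, the single grid version that matches both faces of a layer uses complex step sizes \cite{GDV}.

In this paper we obtain linear size, exponential accuracy, positivity and planarity together, uniformly over all geometries of the inclusions. We also prove convergence faster than any power for measurable, anisotropic backgrounds. Thus positivity and planarity impose no barrier on the order of a network approximation, even when the medium has no smoothness.

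The idea is to cut the medium into cells that communicate through few wires. A plain cut, crossed by a row of small contacts, is only first order accurate. However, when the contacts and the gaps between them have equal length, the row acts on each low frequency like an extra layer of the background, with a frequency dependent thickness. We cancel this dispersion with an explicit ladder of positive resistors. In a rough background we first make the conductivity constant in a thin corridor along each cut, and conceal that change to high order.

Section \ref{sect:form} describes the model and section \ref{sect:results} states the results. They are proved in section \ref{sect:proofs}, with the proofs of several lemmas deferred to appendices. Section \ref{sect:sum} summarizes and lists what remains open.

\section{Formulation}
\label{sect:form}
Let $\cD$ be the unit disk, with boundary $\Gamma$. The inclusions $\cD_1,\dots,\cD_N$, where $N\ge0$, are disjoint closed Jordan regions in $\cD$. Each is either perfectly conducting or insulating. The background occupies $\Omega=\cD\setminus\bigcup\cD_i$. Its conductivity $\sigma$ belongs to the class $\cM_K$ of measurable symmetric matrix fields with eigenvalues in $[1/K,K]$. The electrodes $\Gamma_1,\dots,\Gamma_n$, where $n\ge2$, are disjoint closed arcs of positive length in $\Gamma$. The rest of $\Gamma$ is insulated.

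\subsection{Variational principles}
For potentials $\bpsi=(\Psi_j)$ on the electrodes and $\bU=(\cU_i)$ on the conducting inclusions, the energy is
\begin{equation}
E(\bpsi,\bU)=\inf_v\int_\Omega\sigma\nabla v\cdot\nabla v .
\label{eq:E}
\end{equation}
Here $v$ is continuous on $\overline\Omega$, has finite Dirichlet integral, and equals $\Psi_j$ on $\Gamma_j$ and $\cU_i$ on each conducting $\partial\cD_i$. We omit the customary factor $1/2$. The DtN matrix is defined by
\[
\bpsi\cdot\Lambda^{\rm el}\bpsi=\min_{\bU}E(\bpsi,\bU).
\]
The quadratic form $\langle\psi,\Lambda\psi\rangle$ of the full DtN map is defined in the same way, with $v=\psi$ on all of $\Gamma$, and extends from smooth $\psi$ to $H^{1/2}(\Gamma)$.

Conformal maps preserve both the energy and the class $\cM_K$. By Koebe's theorem on finitely connected domains, we may therefore assume when studying $E$ that the inclusions are disks. Then (\ref{eq:E}) is a minimum over $H^1(\Omega)$.

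\subsection{Networks and relative error}
A \emph{planar network} for the composite is a finite graph drawn without crossings in $\overline\cD$, with a positive conductance on each edge. It has a node on $\Gamma$ for each electrode, in the same cyclic order, a node for each conducting inclusion, and any number of auxiliary nodes. Its energy is
\[
E^{\rm net}(\bpsi,\bU)=\min\sum_{\text{edges }ab}\overline\sigma_{ab}(V_a-V_b)^2,
\]
with the minimum over the auxiliary potentials. Minimizing also over $\bU$ defines $\Lambda^{\rm net}$.

For nonnegative quadratic forms we write
\[
A\approx_\eta B\quad\text{if}\quad e^{-\eta}B\le A\le e^{\eta}B .
\]
We use throughout the following consequence of (\ref{eq:E}). Suppose that some disjoint parts of a medium are modified. Suppose also that the least energy of each part, as a function of the potential on its boundary, changes by $\approx_\eta$. Then the total energy changes by $\approx_\eta$, whatever the number of parts.

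The letters $C,c$ denote positive constants that may vary from line to line.

\section{Results}
\label{sect:results}
In all the statements $0<\ep\le1/2$.

\subsection{Homogeneous background}
\begin{theorem}
\label{thm.1}
Let $\sigma=1$ in $\Omega$. There is a planar network with at most
\[
C\,(n+N)\log^4(1/\ep)
\]
resistors such that $E^{\rm net}\approx_\ep E$. In particular $\Lambda^{\rm net}\approx_\ep\Lambda^{\rm el}$. The constant $C$ is absolute.
\end{theorem}

Like the gap networks of \cite{BK,BGW}, this network has a node for each conductor and a bounded number of resistors per inclusion and electrode, at fixed $\ep$. Now $\ep$ is ours to choose. The gaps may have widely different thicknesses, and the inclusions may be rough, nonconvex or clustered on many scales. The error is relative for every choice of $(\bpsi,\bU)$, although the eigenvalues of $E$ may span any range.

The dependence on $\ep$ is optimal up to the power of the logarithm.

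\begin{proposition}
\label{prop.low}
Let $\sigma=1$ and $N=0$. For every $n$ and $\ep$ one can place the electrodes so that each planar network with $\Lambda^{\rm net}\approx_\ep\Lambda^{\rm el}$ has at least $c\,n\min\{n,\log(1/\ep)\}$ resistors, with $c$ absolute.
\end{proposition}

\subsection{Rough background}
\begin{theorem}
\label{thm.2}
Let $K\ge1$ and $\gamma>0$. For every composite with $\sigma\in\cM_K$ there is a planar network with at most $C(K,\gamma)(n+N)\,\ep^{-\gamma}$ resistors such that $E^{\rm net}\approx_\ep E$.
\end{theorem}

The potentials in such a medium are in general only H\"older continuous, and standard discretizations converge at a rate that deteriorates with $K$. In Theorem \ref{thm.2} only the constant depends on $K$. This constant comes from a compactness argument, and we have no bound for it.

\subsection{General boundary potentials}
The theorems also give an approximation of the full map $\Lambda$, for all $\psi=\sum_l\widehat\psi_le^{il\theta}$ at once.

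\begin{corollary}
\label{cor.1}
Suppose that the annulus $e^{-w}<|\bx|<1$ lies in $\Omega$ and that $\sigma=1$ there. Let $n\ge\max\{2,Cw^{-1}\log(1/\ep)\}$, with $C$ absolute. There is a planar network with $n$ boundary nodes such that, for all $\psi\in H^{1/2}(\Gamma)$,
\begin{equation}
\langle\psi,\Lambda\psi\rangle\;\approx_\ep\;
\bpsi(\psi)\cdot\Lambda^{\rm net}\bpsi(\psi)
+2\pi\sum_{|l|>n/2\pi}|l|\,|\widehat\psi_l|^2,
\label{eq:full}
\end{equation}
where
\[
\Psi_j(\psi)=\sum_{|l|\le n/2\pi}
\Big[\frac{\pi l/n}{\sin(\pi l/n)}\Big]^{1/2}\widehat\psi_l\,e^{2\pi ijl/n}.
\]
Its size is bounded as in Theorem \ref{thm.1} if $\sigma=1$ in $\Omega$, and as in Theorem \ref{thm.2} otherwise.
\end{corollary}

The last term in (\ref{eq:full}) is the energy of the high frequencies in the homogeneous disk. Unlike the formula of \cite{BGW}, there is no resonance term, because the network accounts for that regime. The price is that $n$ grows as the inclusions approach $\Gamma$.

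\section{Method of proof}
\label{sect:proofs}
The construction depends on a large integer $W$, eventually of order $\log(1/\ep)$. Section \ref{sect:ladder} shows how to replace the middle of a homogeneous strip by resistors. Section \ref{sect:dec} places $O(n+N)$ strips in $\Omega$, and section \ref{sect:cells} treats the cells between them. The pieces are assembled in sections \ref{sect:ass} and \ref{sect:rough}. Proposition \ref{prop.low} is proved in appendix \ref{ap:low}.

\subsection{Replacing a strip by a ladder}
\label{sect:ladder}
For $\lambda>0$ and $f,g\in\mathbb C$ let
\[
p_\lambda(f,g)=\tfrac12\coth(\lambda/2)\,|f-g|^2+\tfrac12\tanh(\lambda/2)\,|f+g|^2 .
\]
In a strip of thickness $W$, the harmonic function with boundary values $fe^{i\xi x}$ and $ge^{i\xi x}$ has energy $|\xi|\,p_{|\xi|W}(f,g)$ per unit length. At $\xi=0$ this means $|f-g|^2/W$. We need three elementary facts:
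\begin{gather}
\min_g\,[p_\lambda(f,g)+p_{\lambda'}(g,f')]=p_{\lambda+\lambda'}(f,f'),
\label{eq:p1}\\
p_\lambda\approx_{|\log(\lambda/\lambda')|}p_{\lambda'},\qquad
p_\lambda(f,g)\approx_{Ce^{-\lambda}}|f|^2+|g|^2\quad(\lambda\ge1).
\label{eq:p2}
\end{gather}

The \emph{contacts} are the perfectly conducting segments $|x-j|\le1/4$, $j\in\mathbb Z$, of the line $y=0$. For a Bloch wavenumber $0<k\le\pi$ put
\[
\xi_l=k+2\pi l,\quad s=\sin\frac k2,\quad m_k=\sqrt{\frac k{2s}},\quad
\vartheta(k)=\sum_{j\ge1}(-1)^{j-1}\operatorname{artanh}\frac k{2\pi j}.
\]
The first lemma says that the row of contacts acts exactly like a strip of thickness $\vartheta(k)/k$, once their potential is divided by $m_k$.

\begin{lemma}
\label{lem.grating}
Fix $V,g_0\in\mathbb C$. Among the functions $g=\sum_lg_le^{i\xi_lx}$ with this $g_0$ that equal $V$ on $[-1/4,1/4]$,
\[
\min\sum_{l\ne0}|\xi_l|\,|g_l|^2=k\,p_{\vartheta(k)}(V/m_k,g_0).
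\]
\end{lemma}

A \emph{layer} with parameter $c\in(0,1)$ connects two rows of nodes indexed by $j\in\mathbb Z$. The two nodes with index $j$ are joined by a rung of conductance $1/c-c$. In each square between consecutive rungs there is a node joined to the four corners by conductances $c$. Let the rows have potentials $Ve^{ikj}$ and $V'e^{ikj}$. After eliminating the central nodes, the energy per period is
\[
c^{-1}|V-V'|^2+cs^2|V+V'|^2=2s\,p_\lambda(V,V'),\qquad\tanh(\lambda/2)=cs .
\]
This is the form of the midpoint elements of \cite{GDV}, realized here with positive resistors. By (\ref{eq:p1}), a \emph{ladder} of stacked layers with parameters $c_a$ has energy
\begin{equation}
k\,p_{\lambda(k)}(V/m_k,V'/m_k),\qquad
\lambda(k)=\sum_a\log\frac{1+c_as}{1-c_as}.
\label{eq:ladder}
\end{equation}

\begin{lemma}
\label{lem.quad}
For every large $W$ there are $c_1,\dots,c_{W^2}\in(0,1)$ with
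\[
|\lambda(k)+\vartheta(k)-kW|\le CkWe^{-W},\qquad0<k\le1 .
\]
\end{lemma}

Both lemmas are proved in appendix \ref{ap:ladder}, where the $c_a$ are given explicitly.

Attach the top row of this ladder to the contacts of the strip $0<y<W$, and insulate the rest of the line $y=0$. Let $\cE_k(\Psi,f)$ be the least energy per period when the bottom row has potentials $\Psi e^{ikj}$ and the potential at $y=W$ is $f=\sum f_le^{i\xi_lx}$. With $\eta=Ce^{-W}$, $m_{-k}=m_k$ and $m_0=1$, we claim that
\begin{align}
\cE_k(\Psi,f)&\approx_\eta|k|\,p_{2|k|W}(\Psi/m_k,f_0)+\sum_{l\ne0}|\xi_l||f_l|^2,
&&|k|\le1,\label{eq:low}\\
\cE_k(0,f)&\approx_\eta\min_\Psi\cE_k(\Psi,f)\approx_\eta\sum_l|\xi_l||f_l|^2,
&&1<|k|\le\pi.\label{eq:high}
\end{align}

If $g$ is the trace at $y=0$, the strip contributes $\sum|\xi_l|\,p_{|\xi_l|W}(g_l,f_l)$. By (\ref{eq:p2}), each term with $|\xi_l|\ge1$ may be replaced by $|\xi_l|(|g_l|^2+|f_l|^2)$. For $|k|>1$ this applies to all terms, and the minimum is at $g=0$, $\Psi=0$. This is (\ref{eq:high}). For $0<k\le1$ we minimize over $g_l$, $l\neq0$, with Lemma \ref{lem.grating}. Then (\ref{eq:p1}) and (\ref{eq:ladder}) combine the ladder, the contacts and the strip into $k\,p_{\lambda+\vartheta+kW}(\Psi/m_k,f_0)$. Lemma \ref{lem.quad} and (\ref{eq:p2}) give (\ref{eq:low}).

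Negative $k$ follow by conjugation, and $k=0$ by continuity. To see the continuity, take a Lipschitz function $\chi$ with $\chi-x$ periodic, $\chi=x$ at $y=W$, and $\chi=j$ on the $j$th contact and ladder column. Writing the potential as $e^{ik\chi}v$ gives a coercive problem on a fixed affine space, with coefficients continuous in $k$.

\begin{lemma}
\label{lem.splice}
Let $M$ be a positive integer. Consider the homogeneous rectangle $(0,M)\times(-2W,2W)$ with insulated vertical sides. Its part $|y|\le W$ can be replaced by a planar network of at most $12MW^2$ resistors, attached to $M+1$ contacts on each of the lines $y=\pm W$, so that the least energy for given potentials at $y=\pm2W$ changes by $\approx_{Ce^{-W}}$.
\end{lemma}

\begin{proof}
Work first on the cylinder $x\in\mathbb R/2M\mathbb Z$. Take the structure above and its mirror image, and identify their bottom rows. The energy splits over $k\in(\pi/M)\mathbb Z\cap(-\pi,\pi]$. Let $f^\pm$ be the Fourier coefficients of the data at frequency $\xi$. By (\ref{eq:low}), (\ref{eq:high}) and (\ref{eq:p1}), this frequency contributes $|\xi|\,p_{4|\xi|W}(f^+,f^-)$ if $|\xi|\le1$, and $|\xi|(|f^+|^2+|f^-|^2)$ otherwise, up to $\approx_\eta$. By (\ref{eq:p2}) the same is true of the homogeneous cylinder. Data that are even in $x$ have even minimizers. So we may restrict to $0\le x\le M$, halving the rungs and contacts at the two ends.
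\end{proof}

\subsection{Decomposition of the domain}
\label{sect:dec}
Remove the $2n$ electrode ends from $\overline\Omega$, and double the result across the boundary. This gives a Riemann surface of genus $N$ with $2n$ punctures. Its complete hyperbolic metric has area $4\pi(n+N-1)$, and the reflection in $\partial\Omega$ is an isometry.

We use the thick--thin decomposition \cite{Buser}, a tool brought to mesh generation by Bishop \cite{Bishop}. For a small absolute $\mu$, the \emph{thin part} is the set where the injectivity radius is less than $\mu$. It consists of $O(n+N)$ cusps and collars of short closed geodesics. Their $\mu$-neighborhoods are disjoint and of the same type, and their boundaries have bounded length. The reflection either moves such a component off itself, or reflects it in its core geodesic, or reflects it in two generators. Thus each component of the thin part of $\Omega$ is either simply connected or conformally a cylinder $(0,L)\times\mathbb R/2\pi\mathbb Z$. We call the latter \emph{rings}. Narrow gaps between inclusions are simply connected thin components.

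The next two lemmas are proved in appendix \ref{ap:dec}.

\begin{lemma}
\label{lem.cheap}
Let $\sigma\in\cM_K$ and $W\ge C$. There is $\beta>0$ such that each of the following changes the least energy by $\approx_{Ce^{-\beta W}}$. The constants depend only on $K$.

{\rm(i)} In a ring of length $L\ge3W$, replacing the part between two suitable closed curves by one resistor, the curves being made perfectly conducting. For $\sigma=1$ these are the circles at distance $W$ from the ends. In general they become these circles after a $C$-quasiconformal change of variables supported within distance $C$ of them.

{\rm(ii)} In the unit disk, or in a half disk with a conducting or insulated diameter, making a closed subset of $\{|z|\le e^{-W}\}$ insulating.
\end{lemma}

Apply (i) to every ring with $L\ge3W$, and call the remaining background $\Omega'$.

\begin{lemma}
\label{lem.graph}
There are absolute constants $\alpha\in(0,1)$, $C_0$, $C$ and a plane graph $\cG\subset\overline{\Omega'}$ with at most $C(n+N)$ edges, such that:

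{\rm(a)} Each edge is the image of the real axis under a conformal map of the strip $|y|<\alpha$ into $\Omega'$. The images of the strips, called lenses, are disjoint.

{\rm(b)} The vertices have disjoint neighborhoods, each conformally a disk or half disk as in Lemma {\rm\ref{lem.cheap}(ii)}, centered at the vertex. The two ends $|x|\ge C_0W$ of each lens lie in the parts $|z|\le e^{-W}$ of these neighborhoods.

{\rm(c)} Each component of $\Omega'\setminus\cG$ is simply connected. Its boundary contains at most $C$ edges and at most one electrode end.
\end{lemma}

\subsection{Networks for the cells}
\label{sect:cells}
We use the following theorem of \cite{CGV,CIM}. A planar network with $t$ terminals, all on the boundary circle, has the same DtN matrix as such a network with at most $t(t-1)/2$ resistors. The next lemma is essentially the observation of Ingerman and Morrow \cite{IM}.

\begin{lemma}
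\label{lem.cell}
Consider a disk without inclusions, with $\sigma\in\cM_K$ and $t$ electrodes. For every $\eta>0$ there is a planar network with at most $t(t-1)/2$ resistors and $\Lambda^{\rm net}\approx_\eta\Lambda^{\rm el}$.
\end{lemma}

\begin{proof}
By the measurable Riemann mapping theorem \cite{AIM}, a quasiconformal map takes the disk to a square and makes $\sigma$ scalar. Use continuous piecewise linear functions on a uniform mesh of right isosceles triangles, constant on the mesh segments that meet each electrode. Their energy is that of a planar network with positive conductances on the horizontal and vertical segments. Smooth functions that are constant near each electrode are dense among the admissible potentials. So the DtN matrices converge to $\Lambda^{\rm el}$ as the mesh is refined. All of them annihilate constants, and $\Lambda^{\rm el}$ annihilates nothing else, so the relative error tends to zero. Now apply the quoted theorem.
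\end{proof}

\subsection{Assembling the network}
\label{sect:ass}
Let $0<h\le\alpha/2$. Suppose that $\sigma\in\cM_K$ in $\Omega'$ and that, in the coordinates of every lens,
\begin{equation}
\sigma=1\quad\text{for}\quad|x|\le C_0W+1,\quad|y|\le h .
\label{eq:corridor}
\end{equation}
Choose $X\in[C_0W,C_0W+1]$ so that $M=4XW/h$ is an integer. We make three modifications, each on disjoint parts of the medium.

First, make the tips $\{|x|\ge X,\ |y|\le h\}$ of all lenses insulating. By Lemmas \ref{lem.graph}(b) and \ref{lem.cheap}(ii), the error is $Ce^{-\beta W}$.

Second, apply Lemma \ref{lem.splice} to each rectangle $|x|<X$, $|y|<h$, after dilation by $2W/h$. Its vertical sides are now insulated. The error is $Ce^{-W}$.

The sets removed in these two steps cover the edges of $\cG$. What is left of the background is a union of $O(n+N)$ simply connected cells, one in each component of $\Omega'\setminus\cG$. By Lemma \ref{lem.graph}(c), the boundary of a cell consists of $O(M)$ conducting arcs separated by insulated arcs. The cells interact only through the potentials of these arcs.

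Third, map each cell conformally to a disk and replace it by the network of Lemma \ref{lem.cell}, with $\eta=e^{-W}$.

Draw each network in the region that it replaces, and contract each contact, electrode and perfect conductor to a node. Contraction preserves planarity. We obtain a planar network with $E^{\rm net}\approx_{Ce^{-\beta W}}E$, whose number of resistors is at most
\begin{equation}
C(n+N)(MW^2+M^2)\le C(n+N)\,W^4/h^2 .
\label{eq:count}
\end{equation}
When $\sigma=1$ we take $h=\alpha/2$ and $W=\lceil C\log(1/\ep)\rceil$. This proves Theorem \ref{thm.1}.

\subsection{Rough backgrounds and general potentials}
\label{sect:rough}
We must now arrange (\ref{eq:corridor}) at a small cost. Let $B_R$ be the disk of radius $R$ about the origin, and $B_*$ the disk of radius $1/8$ about $(0,1/2)$.

\begin{lemma}
\label{lem.hide}
For all $K,p\ge1$ there are $\kappa\in(0,1/4)$, $R_0$ and $C$ with the following property. Let $R\ge R_0$, and let $\sigma,\widetilde\sigma\in\cM_K$ differ only on a subset of $B_1$ of area at most $\kappa$. Then there is $t\in C_c^\infty(B_*)$ with $|t|\le1/2$, such that the DtN maps of $B_R$ satisfy
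\[
\Lambda_{(1+t)\widetilde\sigma}\approx_{CR^{-p}}\Lambda_\sigma .
\]
\end{lemma}

The proof, in appendix \ref{ap:hide}, cancels the low order multipoles of the defect, as in the enhanced cloaks of \cite{AKLL}. The linearized equations for $t$ need not be solvable, and we use the second variation.

To prove Theorem \ref{thm.2}, note that after Lemma \ref{lem.cheap}(i) we have $\sigma\in\cM_{K'}$, with $K'$ depending only on $K$. Put $H=\alpha/(2R)$ and $h=\kappa H/2$. In each lens, cover the corridor (\ref{eq:corridor}) by $O(WR)$ rectangles $|x-jH|\le H/2$, $|y|\le h$, and treat them one at a time. Set the conductivity to $1$ in the rectangle, and correct it by Lemma \ref{lem.hide}, centered at $(jH,0)$ and scaled by $H$.

The copies of $B_*$ are disjoint from each other and from the corridor. So all the intermediate conductivities are in $\cM_{2K'}$, and the lemma applies with the same constants at each step. The lenses are disjoint, and the total error is $CWR^{1-p}$. Take $p>1+2/\gamma$, $W=\lceil C\log(1/\ep)\rceil$ and $R=C(W/\ep)^{1/(p-1)}$. Then (\ref{eq:count}) is at most $C(n+N)\ep^{-\gamma}$, which proves Theorem \ref{thm.2}.

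For Corollary \ref{cor.1} use the coordinates $x=n\theta/2\pi$ and $y=-W-(n/2\pi)\log|\bx|$, with $W=\lceil C\log(1/\ep)\rceil$. The cylinder $|y|<W$ is homogeneous if $n\ge4\pi W/w$. Replace its outer half by the ladder, with bottom row held at $\bpsi(\psi)$. The mode $e^{il\theta}$ has frequency $\xi=2\pi l/n$. By (\ref{eq:p2}), (\ref{eq:low}) and (\ref{eq:high}), for every trace at $y=W$, the energy of the cylinder is $\approx_{Ce^{-W}}$ the new energy plus the last term of (\ref{eq:full}). The ladder has $5nW^2$ resistors. What remains is a composite disk with $n$ electrodes, to which Theorem \ref{thm.1} or \ref{thm.2} applies.

\section{Summary}
\label{sect:sum}
We showed that network approximation of plane composites does not require a small parameter in the medium. Any arrangement of perfect conductors and insulators in a homogeneous background agrees, within relative error $\ep$, with a planar network of $O(\log^4(1/\ep))$ resistors per inclusion and electrode. The network consists of copies of one universal ladder and of small networks determined by single cells. For measurable backgrounds the convergence is faster than any power.

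Three questions remain. The best power of the logarithm lies between one and four. We do not know whether the convergence is exponential for measurable backgrounds. Finally, our bounds grow with $N$ and $K$, and inclusions of finite contrast are covered only through $K$. We do not know whether $n\,\ep^{-o(1)}$ resistors reproduce $\Lambda^{\rm el}$ uniformly over all plane media.

\appendix
\section{Proof of Lemmas \ref{lem.grating} and \ref{lem.quad}}
\label{ap:ladder}

\subsection{The contacts}
Bloch solutions for periodic strip electrodes are classical, see \cite{BIS}. We derive the ones we need. For $z=x+iy$ with $y>0$, let
\[
\omega(z)=e^{i\pi z}(1+e^{4\pi iz})^{-1/2}=\sum_{j\ge0}a_je^{i(4j+1)\pi z},
\qquad a_0=1,\quad a_j=O(j^{-1/2}).
\]
Its boundary value is $(2\cos2\pi x)^{-1/2}$ for $|x|<1/4$, and $\omega(z+1/2)=i\omega(z)$. So it is real on the contacts and imaginary between them. With $\nu=k\pm\pi$, define the harmonic functions
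\[
U^\pm=\mp k\sum_{j\ge0}a_j\left[\frac{e^{i(\nu+(4j+1)\pi)z}}{\nu+(4j+1)\pi}
-\frac{e^{i(\nu-(4j+1)\pi)\bar z}}{\nu-(4j+1)\pi}\right].
\]
Each is $e^{ikx\pm ky}$ plus decaying modes with frequencies $\xi_l$, $l\ne0$. Their traces $g^\pm$ are continuous and locally in $H^{1/2}$. At $y=0$,
\[
\partial_xU^\pm=\pm2k\,e^{i\nu x}\IM\omega,\qquad
\partial_yU^\pm=\pm2k\,e^{i\nu x}\RE\omega .
\]
Hence $U^\pm$ has a constant value $V^\pm e^{ikj}$ on the $j$th contact, and no flux between the contacts. Cauchy's beta integral gives, with $\Gamma_{\!E}$ the Euler gamma function,
\[
b(\nu):=\int_{-1/4}^{1/4}\omega\,e^{i\nu x}dx
=\frac{\sqrt\pi}{2\,\Gamma_{\!E}(\frac34+\frac\nu{4\pi})\,\Gamma_{\!E}(\frac34-\frac\nu{4\pi})}.
\]
Integrating $\partial_xU^\pm$ over $[1/4,3/4]$ yields $(e^{ik}-1)V^\pm=2ike^{ik/2}b(\nu)$. Therefore
\begin{equation}
V^\pm=\frac ks\,b(k\pm\pi),\qquad
\int_{-1/4}^{1/4}\partial_yU^\pm\,dx=\pm2sV^\pm .
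\label{eq:VJ}
\end{equation}
The reflection and product formulas for $\Gamma_{\!E}$ give $b(k+\pi)b(k-\pi)=s/(2k)$ and $b(k-\pi)/b(k+\pi)=e^{2\vartheta(k)}$. Thus $V^\pm=m_ke^{\mp\vartheta}$.

Let $\phi=\sum\phi_le^{i\xi_lx}$ be locally in $H^{1/2}$ and equal to $\Phi$ on $[-1/4,1/4]$. Compute the integral of $\overline\phi\,\partial_yU^\pm$ over a period, by (\ref{eq:VJ}) and by Fourier series. This is legitimate because locally $\omega\in L^{3/2}$ and $H^{1/2}\subset L^3$. We get
\[
\sum_{l\ne0}|\xi_l|\,g^\pm_l\overline{\phi_l}
=\pm k\big[\overline{\phi_0}-e^{\mp\vartheta}\,\overline\Phi/m_k\big].
\]
The right side vanishes when $\Phi=\phi_0=0$, so $g^\pm$ are the minimizers for the data $(V^\pm,1)$. It also equals the polarization of $kp_\vartheta$ at $(e^{\mp\vartheta},1)$ and $(\Phi/m_k,\phi_0)$. Since $\vartheta>0$, the two data span $\mathbb C^2$, and Lemma \ref{lem.grating} follows.

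\subsection{The conductances}
Let $A(k)=Wk-\vartheta(k)$. Grouping consecutive terms of the series shows that $\vartheta$ is analytic, with bounded derivative, for $|\RE k|\le3\pi/2$. So
\[
\varphi(\tau)=\frac{A(\pi+2i\tau)-A(\pi-2i\tau)}{2i}
\]
is odd, real on $\mathbb R$, and analytic for $|\IM\tau|\le\pi/4$, with $|\varphi'-2W|\le C$ there. For large $W$ define
\[
\varphi(\tau_a)=\pi(a-\tfrac12),\qquad c_a=1/\cosh\tau_a .
\]
The $c_a$ cluster geometrically, as in Newman's rational approximation \cite{Newman}.

As a function of $s=\sin(k/2)$, $A$ is odd and analytic off the real rays $|s|\ge1$, with logarithmic growth. Its imaginary part at $s=\cosh\tau+i0$, $\tau>0$, is $\varphi(\tau)$. Cauchy's formula for $A/s$ and an integration by parts give
\[
A(k)=\frac1\pi\int_0^\infty\ell(\tau)\varphi'(\tau)\,d\tau,\qquad
\ell(\tau)=\log\frac{\cosh\tau+s}{\cosh\tau-s}.
\]
For $0<k\le1$ we have $s\le1/2$. Then $\ell$ is analytic for $|\IM\tau|\le\pi/4$, and $|\ell|\le Cse^{-|\RE\tau|}$ there. Poisson summation in the variable $\varphi/\pi$ gives
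\[
\sum_{a\ge1}\ell(\tau_a)-A(k)
=\frac1{2\pi}\sum_{j\ne0}(-1)^j\int_{\mathbb R}\ell\,e^{2ij\varphi}\varphi'\,d\tau .
\]
Move the $j$th integral to $\IM\tau=(\pi/4)\operatorname{sign}j$, where $|e^{2ij\varphi}|\le e^{-|j|(\pi W-C)}$. The right side is then $O(sWe^{-\pi W})$. Since $\tau_a\ge\pi(a-1/2)/(2W+C)$, the terms with $a>W^2$ add up to $O(sWe^{-\pi W/2})$. The first $W^2$ terms add up to $\lambda(k)$. This proves Lemma \ref{lem.quad}.

\section{Proof of Lemmas \ref{lem.cheap} and \ref{lem.graph}}
\label{ap:dec}
Here and in appendix \ref{ap:hide} we use the following facts from \cite{AIM}. If $u$ is a solution for $\sigma\in\cM_K$ and $\tilde u$ is its stream function, then $u+i\tilde u$ is $K$-quasiregular. By Stoilow's theorem it is a holomorphic function of a $K$-quasiconformal homeomorphism. Such homeomorphisms are quasisymmetric away from the boundary, with bounds depending only on $K$.

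\subsection{Long rings and small holes}
For (i), let $u_0$ be the solution with values $0$ and $1$ at the ends of the ring, and let $J$ be its flux. The map $\exp(2\pi(u_0+i\tilde u_0)/J)$ is quasiregular and proper of degree one onto an annulus. Hence it is a $K$-quasiconformal homeomorphism. Take the level curves of $u_0$ through points at distance $W$ from the two ends. They are uniform quasicircles, each contained in a subcylinder of length $C$. The quasiconformal extension theorem \cite[Ch.~II, \S8]{LV} gives the stated change of variables.

Write an arbitrary solution as $u=au_0+u_1$, where $u_1$ has zero flux. The two terms are orthogonal in energy. Let $e(t)$ be the energy of $u_1$ in $t<x<L-t$. Because the flux vanishes, we may subtract different constants near the two ends in Caccioppoli's inequality. With Poincar\'e's inequality this gives $e(t+1)\le C[e(t)-e(t+1)]$, so $e(W/2)\le Ce^{-\beta W}e(0)$. Use cutoffs to make $u_1$ constant on each of the two subcylinders. The modified $u$ is constant on both curves, and its energy has grown by a factor at most $1+Ce^{-\beta W}$. Conversely, a constraint cannot lower the least energy. Between two equipotentials the medium acts exactly as one resistor.

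For (ii), let $\rho=e^{-W}$. Removing material lowers the energy, so it suffices to remove all of $|z|\le\rho$. Let $u$ be the minimizer after the removal, and $e(t)$ its energy in $\rho<|z|<t$. As before, $e(t)\le C[e(2t)-e(t)]$ for $\rho\le t\le1/2$. Here the constant subtracted from $u$ is its mean in $t<|z|<2t$, or the potential of the diameter if that is conducting. Hence $e(2\rho)\le C\rho^\beta e(1)$. Reflection in $|z|=\rho$ and a cutoff extend $u$ to the hole with additional energy $Ce(2\rho)$.

\subsection{The graph}
Let $r=\mu/100$, and let $\{P_i\}$ be a maximal $r$-separated subset of the thick part of $\overline\Omega$. By the area bound it has $O(n+N)$ points. Each has boundedly many others within distance $20r$. The embedded hyperbolic disk $B(P_i,10r)$ meets $\partial\Omega$ in at most one geodesic arc. Indeed, if $P$ is in the intersection, the reflection acts on the embedded disk $B(P,20r)$ and fixes exactly a diameter.

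In each ring draw one generator of the cylinder, which is a geodesic. Prolong it by $5r$ at each end that is not on $\partial\Omega$, and keep the part in $\overline{\Omega'}$. These segments stay a definite distance from each other, and from $\partial\Omega'$ except where they end on it at a right angle. Here ``definite'' means bounded below by an absolute constant. Inside rings we measure it in the flat metric, which is comparable to the hyperbolic one within distance $10r$ of the thick part.

Now draw the parts in $\overline\Omega$ of hyperbolic circles about the $P_i$, choosing the radii $r_i\in[2r,3r)$ one after another. We require $r_i$ to differ by at least $c$ from
\begin{itemize}
\item the distance from $P_i$ to each crossing or endpoint already present;
\item each critical value of the distance to $P_i$ along $\partial\Omega$, the segments and the earlier circles.
\end{itemize}
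Only boundedly many values are relevant, so this is possible for a small absolute $c$. The centers are $r$-separated. So the second condition makes any two curves either cross at definite angles or stay a definite distance apart. The first then keeps distinct crossings and endpoints a definite distance apart.

Let $\cG$ be the union of the segments and circles, with vertices at the crossings and endpoints. Divide each circular edge further into four equal parts. There are $O(n+N)$ edges.

Each edge is a circular arc or a straight segment in a suitable conformal chart $\zeta$. This is the Poincar\'e disk for the circles, and the exponential of the flat coordinate for the generators. If $\zeta_0,\zeta_1$ are its endpoints, define the strip coordinate by $x+iy=\log[(\zeta-\zeta_0)/(\zeta_1-\zeta)]$, plus an imaginary constant that puts the edge at $y=0$. The lens $|y|<\alpha$ has opening $2\alpha$ at its ends and stays within $C\alpha$ of the edge. So (a) holds for a small absolute $\alpha$. The segments have flat length at most $3W+C$. Hence the ends $|x|\ge3W+X$ of a lens lie within $Ce^{-X}$ of the vertices when $X\ge C$, which gives (b).

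A component of $\Omega'\setminus\cG$ is of one of two kinds. Suppose it lies inside one of the circles. Then it has boundedly many edges and no electrode end. It has no holes, because no circle lies inside another, and $\partial\Omega$ and the segments leave every disk that they enter.

Otherwise it lies outside all the circles. These enclose the thick part, so it lies in a single thin component, cut along the generator if that is a ring. This set is a union of simply connected pieces, and contains no whole disk $B(P_i,r_i)$, so again there are no holes. It reaches at most one puncture. The circles that meet it have centers within $3r$ of the boundary of the thin component, which has bounded length. So their number is bounded, and (c) follows.

\section{Proof of Lemma \ref{lem.hide}}
\label{ap:hide}
We write $\|\cdot\|_B$ for the $L^2$ norm on $B$, and extend the conductivities by $1$ outside $B_R$.

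\subsection{A substitute for harmonic polynomials}
\begin{lemma}
\label{lem.poly}
Let $\sigma\in\cM_K$, $d\ge1$ and $R\ge R_0$. There is a $2d$-dimensional space $\cV$ of solutions in the plane, modulo constants, such that
\begin{equation}
\|\nabla v\|_{B(z,2\rho)}\le C\|\nabla v\|_{B(z,\rho)}
\quad\text{for all }v\in\cV,\ z\in\mathbb C,\ \rho>0 .
\label{eq:doubling}
\end{equation}
Moreover, for each solution $u\in H^1(B_R)$ there is $v\in\cV$ with
\begin{equation}
\|\nabla(u-v)\|_{B_1}\le CR^{-(d+1)/K}\|\nabla u\|_{B_R}.
\label{eq:taylor}
\end{equation}
The constants $R_0$ and $C$ depend only on $K$ and $d$.
\end{lemma}

\begin{proof}
For a complex polynomial $P$ of degree at most $d$, add a function of finite energy to $\RE P$ to obtain a solution $v$ in the plane. Choose the additive constants so that $g=v+i\tilde v=P+O(1/z)$. These $g$ form a real space $\mathcal P$ of dimension $2d+2$. Let $\cV$ consist of their real parts, modulo constants. Each $g$ equals $\Pi\circ\phi$, with $\phi$ a $K$-quasiconformal map of the plane and $\Pi$ a polynomial of degree at most $d$. By quasisymmetry, the oscillation of $g$ on $B(z,4\rho)$ is at most $C$ times that on $B(z,\rho/2)$. The Caccioppoli and local boundedness estimates give (\ref{eq:doubling}).

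Let $f=u+i\tilde u$, normalized by $f(0)=0$, and let $S=\sup_{B_{R/2}}|f|\le C\|\nabla u\|_{B_R}$. Fix $d+1$ points in $B_1$. A nonzero element of $\mathcal P$ has at most $d$ zeros, so some $g=\Pi\circ\phi\in\mathcal P$ agrees with $f$ at these points.

We claim that $|g|\le CS$ in $B_{R/2}$. By quasisymmetry we can normalize $\phi$ so that $B_1\subset\phi(B_{R/2})\subset B_C$ and $\phi(B_1)\subset B_{1/4}$. Choose $\rho\in[1/2,1)$ at distance at least $1/(8d)$ from the moduli of the zeros of $\Pi$. Then $\min_{\partial B_\rho}|\Pi|\ge c\sup_{B_C}|\Pi|$. Suppose this minimum exceeded $S$. Then $g-f$ would have the same winding number as $g$ along $\phi^{-1}(\partial B_\rho)$, which is at most $d$. But $g-f$ is quasiregular and has $d+1$ zeros inside. This proves the claim.

Finally, write $f-g=\Phi\circ\phi_1$ in $B_{R/2}$, with $\Phi$ holomorphic, $\phi_1$ quasiconformal onto $B_1$, and $\phi_1(0)=0$. Mori's theorem gives $|\phi_1|\le CR^{-1/K}$ in $B_2$. Dividing $\Phi$ by the Blaschke factors of its $d+1$ zeros, we get $|f-g|\le CSR^{-(d+1)/K}$ in $B_2$. Caccioppoli's inequality gives (\ref{eq:taylor}).
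\end{proof}

\subsection{The second variation}
\begin{lemma}
\label{lem.index}
Let $\sigma\in\cM_K$. Let $v_a$ be finitely many solutions in the plane, with linearly independent gradients, whose span satisfies {\rm(\ref{eq:doubling})}. Let $Q\ne0$ be a real symmetric matrix with
\begin{equation}
\sum Q_{ab}\,\sigma\nabla v_a\cdot\nabla v_b=0\quad\text{a.e. in }B_* .
\label{eq:null}
\end{equation}
For $t\in C_c^\infty(B_*)$ let $w_a$ be the finite energy solution of $\nabla\cdot\sigma\nabla w_a=-\nabla\cdot(t\sigma\nabla v_a)$ in the plane. Then the quadratic form
\[
\mathcal H(t)=\sum Q_{ab}\int\sigma\nabla w_a\cdot\nabla w_b
\]
is positive definite on subspaces of arbitrarily large dimension.
\end{lemma}

\begin{proof}
First let $\sigma=1$, so that the $\partial v_a$ are entire. By polarization, (\ref{eq:null}) gives $\sum Q_{ab}\,\partial v_a(z)\overline{\partial v_b(z')}\equiv0$. Since the gradients are independent,
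\[
Z(z,z')=\sum Q_{ab}\,\partial v_a(z)\,\partial v_b(z')
\]
cannot also vanish identically. It is symmetric, so $Z=(z-z')^mZ_0$ with $m\ge0$ even and $Z_0(z,z)\not\equiv0$.

The orthogonal projection on gradients is half the identity plus a term given by the Beurling transform. The identity does not contribute, by (\ref{eq:null}), and so
\[
\mathcal H(t)=-\frac2\pi\RE\ {\rm p.v.}\!\iint
\frac{(z-z')^m}{(\bar z-\bar z')^2}\,Z_0(z,z')\,t(z)\,t(z').
\]
The Fourier transform of ${\rm p.v.}\,\bar z^{-2}$ is a nonzero multiple of $\zeta/\bar\zeta$, where $\zeta=\xi_1+i\xi_2$. Differentiating in $\bar\zeta$, that of $z^m\bar z^{-2}$ is a nonzero multiple of $\zeta\bar\zeta^{-m-1}$ away from the origin. This is an even function. Take a real $\chi\in C_c^\infty(B_*)$ with $I=\int\chi^2Z_0(z,z)\ne0$. Then
\[
\mathcal H\big(\chi\cos(\xi\cdot\bx)\big)
=\RE\big(C_mI\,\zeta\bar\zeta^{-m-1}\big)+O(|\xi|^{-m-1}),\qquad C_m\ne0 .
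\]
For a suitable direction of $\xi$ the leading term is a positive multiple of $|\xi|^{-m}$. Take any number of such $\chi$ with disjoint supports, and a common large $|\xi|$. The cross terms decay faster than any power, because the kernel is smooth off the diagonal. This proves the case $\sigma=1$.

In general let $z_0\in B_*$ be a Lebesgue point of $\sigma$. After an affine change of variables and a multiplication by a constant, $\sigma_\rho(z)=\sigma(z_0+\rho z)$ tends to $1$ locally in measure as $\rho\to0$. Choose a basis $v_a^\rho$ of the rescaled span, with mean zero and orthonormal gradients in $B_1$. Let $Q^\rho$ be the matrix of $Q$ in this basis, multiplied by a positive number so as to have norm one.

By (\ref{eq:doubling}), the $v_a^\rho$ are bounded in $H^1_{\rm loc}$. Along a subsequence they converge weakly to harmonic functions $v_a^0$, and $Q^\rho\to Q^0\ne0$. The convergence is strong, by Caccioppoli's inequality applied to
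\[
\nabla\cdot\sigma_\rho\nabla(v_a^\rho-v_a^0)=\nabla\cdot(1-\sigma_\rho)\nabla v_a^0 .
\]
So the gradients of the $v_a^0$ are orthonormal in $B_1$, and (\ref{eq:null}) holds for $Q^0$ in the whole plane. For fixed $t$ the corresponding $\nabla w_a^\rho$ converge in $L^2$. Therefore a finite dimensional subspace on which the limit form is positive definite keeps this property for small $\rho$. Scaling back finishes the proof.
\end{proof}

The next lemma is a case of Agrachev's index theorem \cite[Ch.~20]{AS}. We include a short proof.

\begin{lemma}
\label{lem.zero}
Let $q$ be a quadratic map from a real vector space $Y$ to $\mathbb R^m$. Suppose that for each $\lambda\ne0$ the form $\lambda\cdot q$ is negative definite on subspaces of arbitrarily large dimension. Then $q$ has a zero at which its differential is onto.
\end{lemma}

\begin{proof}
By compactness of the unit sphere of $\mathbb R^m$, there are $c>0$ and a finite dimensional Euclidean subspace $Y_0$ such that each $\lambda$ satisfies $\lambda\cdot q(h)\le-c|\lambda||h|^2$ on some $(m+1)$-dimensional subspace of $Y_0$. Given $y\in\mathbb R^m$ and $\eta>0$, let $x$ minimize $|q(x)-y|^2+\eta|x|^2$ in $Y_0$, and put $\lambda=q(x)-y$. For $h\in\ker Dq(x)$ the second order condition reads $2\lambda\cdot q(h)+\eta|h|^2\ge0$. This kernel has codimension at most $m$, so $|\lambda|\le\eta/(2c)$. Thus $q(Y_0)$ is dense.

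Being semialgebraic, $q(Y_0)$ has interior. By Sard's theorem, $q$ is a submersion on some open set $O\subset Y_0$. Let $Y_1$ be the subspace orthogonal to $Y_0$ for all components of $q$. It has finite codimension, so it inherits the hypothesis, and $q(Y_1)$ is dense. Choose $x_1\in Y_1$ and $x_0\in O$ with $q(x_1)=-q(x_0)$. Then $x_0+x_1$ is the required zero.
\end{proof}

\subsection{Cancellation of the multipoles}
Let $d=\lceil pK\rceil$ and $\sigma'=(1+t)\widetilde\sigma$. For a $\sigma$-solution $u$ in $B_R$, let $u'$ be the $\sigma'$-solution with the same trace. The bilinear form of $\Lambda_{\sigma'}-\Lambda_\sigma$ is
\[
T(u,v)=\int_{B_1}(\sigma'-\sigma)\nabla u'\cdot\nabla v,\qquad
|T(u,v)|\le C\|\nabla u\|_{B_1}\|\nabla v\|_{B_1}.
\]
If $T$ vanishes on $\cV\times\cV$, then $T(u,u)=T(u-v,u+v)$ for $v\in\cV$, and (\ref{eq:taylor}) gives the lemma. So it suffices to find such a $t$ when $\kappa$ is small and $R$ is large.

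Suppose that none exists for a sequence $\sigma_j,\widetilde\sigma_j$, with $\kappa_j\to0$ and $R_j\to\infty$. We use the compactness theorem of $H$-convergence \cite{MT}. It gives a subsequence and $\sigma\in\cM_K$ with this property: if $u_j\rightharpoonup u$ in $H^1_{\rm loc}$ and $\nabla\cdot\sigma_j\nabla u_j$ is precompact in $H^{-1}_{\rm loc}$, then $\sigma_j\nabla u_j\rightharpoonup\sigma\nabla u$.

Choose bases $v_{a,j}$ of the spaces $\cV_j$, with mean zero and orthonormal gradients in $B_1$. By (\ref{eq:doubling}) we may assume that they converge weakly in $H^1_{\rm loc}$ to $\sigma$-solutions $v_a$. The energy densities converge as distributions, by the div-curl lemma. Hence the $\nabla v_a$ are independent, and their span satisfies (\ref{eq:doubling}) with a larger constant.

Let $F_j(t)$ be the symmetric matrix $T(v_{a,j},v_{b,j})$. We claim that
\begin{equation}
F_j(t)\to F(t),\qquad F_{ab}(t)=\int t\,\sigma\nabla v_a'\cdot\nabla v_b,
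\label{eq:Fj}
\end{equation}
where $v_a'$ is the $(1+t)\sigma$-solution in the plane with $\nabla(v_a'-v_a)\in L^2$.

The fields $\nabla(v'_{a,j}-v_{a,j})$, extended by zero, are bounded in $L^2(\mathbb R^2)$. By Meyers' theorem \cite{Meyers}, $\nabla v'_{a,j}$ is bounded in $L^{2+c}(B_1)$. So $(\widetilde\sigma_j-\sigma_j)\nabla v'_{a,j}\to0$ in $L^2$. Also
\[
\nabla\cdot\widetilde\sigma_j\nabla v'_{a,j}
=-\nabla\log(1+t)\cdot\widetilde\sigma_j\nabla v'_{a,j}
\]
is bounded in $L^2$. Thus $\nabla\cdot\sigma_j\nabla v'_{a,j}$ is precompact in $H^{-1}_{\rm loc}$. Every weak limit of $v'_{a,j}$, modulo constants, is therefore $v'_a$, and the fluxes converge to $(1+t)\sigma\nabla v_a'$. With a cutoff $\chi$ equal to one on $B_1$,
\[
T(v_{a,j},v_{b,j})=\int\chi\,\big[\sigma_j'\nabla v'_{a,j}\cdot\nabla v_{b,j}
-\nabla v'_{a,j}\cdot\sigma_j\nabla v_{b,j}\big],
\]
and the div-curl lemma gives (\ref{eq:Fj}). The $F_j$ are uniformly Lipschitz in the maximum norm of $t$, so the convergence is uniform on finite dimensional compact sets.

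Expanding in $t$,
\[
F(t)=\mathcal L(t)-q(t)+O(\|t\|_\infty^3),
\]
where
\[
\mathcal L_{ab}(t)=\int t\,\sigma\nabla v_a\cdot\nabla v_b,\qquad
q_{ab}(t)=\int\sigma\nabla w_a\cdot\nabla w_b .
\]
A symmetric matrix $Q$ is orthogonal to the range of $\mathcal L$ exactly when it satisfies (\ref{eq:null}). By Lemma \ref{lem.index}, applied to $-Q$, Lemma \ref{lem.zero} applies to $q$ on $\ker\mathcal L$, taken modulo that range. It follows that the map
\[
(t_1,t_2)\mapsto\mathcal L(t_1)-q(t_2),\qquad t_2\in\ker\mathcal L,
\]
has a zero with surjective differential. Restrict it to a small ball about this zero, in an affine subspace on which it is a local diffeomorphism. On this ball it is uniformly close to $\tau^{-2}F_j(\tau^2t_1+\tau t_2)$, if we take first $\tau$ small and then $j$ large. By Brouwer's theorem $F_j$ has a zero $t$ with $|t|\le1/2$. This contradiction proves Lemma \ref{lem.hide}.

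\section{Proof of Proposition \ref{prop.low}}
\label{ap:low}
The network must connect all the electrodes, so it has at least $n-1$ resistors. We may therefore assume that $q=\lfloor\min\{n/4,c\log(1/\ep)\}\rfloor\ge1$. Let $m=4q$, and let $\Lambda_m$ be the DtN matrix of $m$ equal electrodes separated by gaps of the same length. By (\ref{eq:VJ}) for $U^-$, it is circulant with eigenvalues $2\sin(\pi l/m)$, $0\le l<m$. Its entries are
\[
(\Lambda_m)_{jl}=\frac1m\Big[\cot\frac{\pi(j-l+1/2)}m-\cot\frac{\pi(j-l-1/2)}m\Big].
\]
If $\bpsi$ is supported in $\{1,\dots,q\}$ and $\zeta=e^{2\pi i/m}$, then
\[
(\Lambda_m\bpsi)_j=\frac{2i\zeta^j}m\,Y(\zeta^j),\qquad
Y(z)=\sum_{l=0}^q\frac{\Psi_{l+1}-\Psi_l}{z-\zeta^{l+1/2}} .
\]
The residues sum to zero, so the numerator of $Y$ has degree less than $q$. Among $q$ or $q+1$ consecutive $m$th roots of unity, the product of the distances from one to the others is at least $e^{-Cq}$. Lagrange interpolation at the points $\zeta^j$, $2q<j\le3q$, thus bounds the residues, and hence $\bpsi$, by $e^{Cq}\max_{2q<j\le3q}|(\Lambda_m\bpsi)_j|$. So the blocks of $\Lambda_m$ that link opposite quarters of the electrodes have singular values at least $e^{-Cq}$.

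Use M\"obius maps to shrink $\lfloor n/m\rfloor$ copies of this configuration toward distinct points of $\Gamma$. Shrink the remaining electrodes toward further points. Since points have zero capacity, $\Lambda^{\rm el}$ tends to the direct sum of the copies of $\Lambda_m$ and a zero block. Let $A_1,\dots,A_4$ be the unions of the first, second, third and fourth quarters of the copies. For a configuration close to the limit, $\|\Lambda^{\rm el}\|\le3$, and the blocks $(A_1,A_3)$ and $(A_2,A_4)$ have singular values at least $e^{-Cq}/2$. This exceeds $6\ep$ if $c$ is small. So the same blocks of $\Lambda^{\rm net}$ are invertible.

A nonzero minor of $\Lambda^{\rm net}$ with disjoint row and column sets implies a system of node-disjoint paths that pairs the two sets \cite[\S4]{CIM}. We get one system from $A_1$ to $A_3$ and one from $A_2$ to $A_4$. Their algebraic intersection number in the disk depends only on the endpoints. Computing it with chords inside each copy gives $\pm\lfloor n/m\rfloor q^2$. Each node lies on at most one path of each system, so the systems have at least $\lfloor n/m\rfloor q^2\ge nq/8$ common interior nodes. The first system alone uses at least as many resistors.

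\end{document}
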